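\documentclass[11pt,a4paper,fleqn]{scrartcl}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\de}{\partial}
\newcommand{\ds}{\displaystyle}
\DeclareMathOperator{\dive}{div}

\begin{document}
\title{A short proof of the isoperimetric inequality for the limit as $p\to1$
of the first Robin eigenvalue of the $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\textbf{Abstract}. Let
\[
\Lambda(\Omega,\beta)=\inf_{u\in BV(\Omega),\,u\not\equiv0}
\frac{\ds|Du|(\Omega)+\min\{\beta,1\}\int_{\de\Omega}|u|}{\ds\int_\Omega|u|}
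\]
be the limit, as $p\to1^+$, of the first Robin eigenvalue of the $p$-Laplacian.
Della Pietra, Nitsch, Oliva and Trombetti proved that, for fixed volume,
$\Lambda(\Omega,\beta)$ is smallest on the ball if $\beta\ge0$ and largest on
the ball if $-1<\beta<0$. Their argument for negative $\beta$ goes through
$\Gamma$-convergence and the radial eigenfunctions for $p>1$. We replace it by
one integration by parts. The resulting proof takes half a page, and it covers
all bounded Lipschitz open sets and the endpoint $\beta=-1$.
\end{abstract}

\begin{center}
\begin{minipage}{.8\textwidth}
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

Given a bounded Lipschitz open set $\Omega\subset\R^N$, $p>1$ and $\beta\in\R$,
consider
\begin{equation}\label{lambda}
\lambda(\Omega,p,\beta)=\min_{u\in W^{1,p}(\Omega),\,u\not\equiv0}J_p(u),
\qquad
J_p(u)=\frac{\ds\int_\Omega|\nabla u|^p+\beta\int_{\de\Omega}|u|^p}
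{\ds\int_\Omega|u|^p}.
\end{equation}
This is the lowest value of $\lambda$ for which the Robin problem
\[
\begin{cases}
-\Delta_pu=\lambda|u|^{p-2}u&\text{in }\Omega,\\[2pt]
|\nabla u|^{p-2}\dfrac{\de u}{\de\nu}+\beta|u|^{p-2}u=0&\text{on }\de\Omega
\end{cases}
\]
has a nontrivial solution.

\medskip

Which sets of given volume are extremal for \eqref{lambda} depends on the sign
of $\beta$. For $\beta\ge0$ the ball is a minimizer. This is due to Bossel
\cite{bossel} and Daners \cite{daners} for $p=2$, and to Bucur and Daners
\cite{buda} and Dai and Fu \cite{daifu} for general $p$. For $\beta<0$ and
$p=2$, Bareket \cite{bareket} conjectured that the ball is a maximizer. Freitas
and Krej\v{c}i\v{r}\'ik \cite{fk} showed that this fails for large $|\beta|$,
although it holds in the plane for small $|\beta|$. See \cite{kp} for the
$p$-Laplacian, and \cite{gkp,zhao} for recent work on negative parameters.

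\medskip

The limit case $p\to1^+$ was settled by Della Pietra, Nitsch, Oliva and
Trombetti \cite{dnot}. Put $\hat\beta=\min\{\beta,1\}$. They showed that, for
$\beta>-1$, the eigenvalue $\lambda(\Omega,p,\beta)$ tends to
\begin{equation}\label{Lambda}
\Lambda(\Omega,\beta)=\inf_{u\in BV(\Omega),\,u\not\equiv0}J(u),
\qquad
J(u)=\frac{\ds|Du|(\Omega)+\hat\beta\int_{\de\Omega}|u|}{\ds\int_\Omega|u|}.
\end{equation}
Their main result \cite[Theorem 5.1]{dnot} compares $\Omega$ with the ball
$\Omega^\#$ of the same volume:
\[
\Lambda(\Omega^\#,\beta)\le\Lambda(\Omega,\beta)\quad\text{if }\beta\ge0,
\qquad
\Lambda(\Omega^\#,\beta)\ge\Lambda(\Omega,\beta)\quad\text{if }-1<\beta<0,
\]
where $\de\Omega$ is assumed to be $C^1$ in the second case. The difficult step
is to compute $\Lambda$ on a ball when $\beta<0$. In \cite{dnot} this requires
the existence of minimizers of $J$, the $\Gamma$-convergence of $J_p$ to $J$,
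the symmetry and monotonicity of the eigenfunctions for $p>1$, and a
minimization among spherical shells. The anisotropic version of the theorem,
due to Barbato, Della Pietra and Piscitelli \cite{bdp}, is also obtained by way
of $\Gamma$-convergence.

\medskip

Here we prove the theorem without any of these steps (Theorem \ref{main}).
Integrating by parts against the field $x/R$ on the ball $B_R$ gives
\begin{equation}\label{traceball}
\int_{\de B_R}|u|\le|Du|(B_R)+\frac NR\int_{B_R}|u|,
\end{equation}
and this says at once that constants minimize $J$ on $B_R$ for $-1\le\beta<0$.
What remains is an application of the classical isoperimetric inequality.

The ingredients are not new. Inequality \eqref{traceball} is due to Motron
\cite{motron}. It was used in \cite{amr} to compute a best trace constant, and
Sabina de Lis \cite[Section 2.3]{sabina} proves it in polar coordinates.
Integration against $x$ is the standard device behind Rellich's identity. The
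use of the isoperimetric inequality on level sets for $\beta\ge0$, and of a
constant test function for $\beta<0$, is as in \cite{dnot}. Our contribution is
the observation that \eqref{traceball} makes the passage through $p>1$, and the
existence of minimizers, unnecessary.

\medskip

Section \ref{s_prel} lists the textbook facts that we use, and Section
\ref{s_iso} contains the whole proof of the theorem. Section \ref{s_limit} is a
complement on which the theorem does not depend. It gives a short derivation of
the two convergence results that link $\Lambda$ to \eqref{lambda}.

\section{Notations and preliminaries}\label{s_prel}

From now on $\Omega\subset\R^N$, $N\ge2$, is a nonempty bounded open set with
Lipschitz boundary, not necessarily connected, and $\nu$ is its outer unit
normal. Boundary integrals are taken with respect to $\mathcal H^{N-1}$. We
write $|E|$ and $P(E)$ for the measure and the perimeter of $E\subset\R^N$, so
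that $P(\Omega)=\mathcal H^{N-1}(\de\Omega)$. The ball of radius $r$ centered at
the origin is $B_r$, and $\omega_N=|B_1|$. The radius $R$ is always the one for
which
\[
\Omega^\#=B_R,\qquad\text{that is}\qquad|\Omega|=\omega_NR^N.
\]
The following facts can be found in \cite[Chapter 3]{afp} and
\cite[Chapter 5]{eg}.

\medskip\noindent\emph{Gauss--Green formula.}
Every $u\in BV(\Omega)$ has a trace in $L^1(\de\Omega)$, and
\begin{equation}\label{gg}
\int_{\de\Omega}u\,X\cdot\nu=\int_\Omega X\cdot dDu+\int_\Omega u\dive X
\qquad\text{for all }X\in C^1(\R^N;\R^N).
\end{equation}
Moreover $|u|\in BV(\Omega)$, its trace is the absolute value of the trace of
$u$, and $\big|D|u|\big|\le|Du|$ as measures. Hence $J(|u|)\le J(u)$, and it is
enough to consider $u\ge0$ in \eqref{Lambda}.

\medskip\noindent\emph{Coarea formula.}
If $u\in BV(\Omega)$ is nonnegative and is extended by zero outside $\Omega$,
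then
\begin{equation}\label{coarea}
|Du|(\Omega)+\int_{\de\Omega}u=|Du|(\R^N)=\int_0^\infty P(\{u>t\})\,dt.
\end{equation}

\medskip\noindent\emph{Isoperimetric inequality.}
A set $E$ of finite measure satisfies $P(E)\ge N\omega_N^{1/N}|E|^{1-1/N}$. If
$E\subseteq\Omega$, then $|E|\le\omega_NR^N$, and therefore
\begin{equation}\label{iso}
P(E)\ge\frac NR\,|E|\qquad\text{for every measurable }E\subseteq\Omega.
\end{equation}

\section{An isoperimetric inequality for
\texorpdfstring{$\Lambda(\Omega,\beta)$}{Lambda}}\label{s_iso}

We begin with one lower bound for each sign of $\beta$.

\begin{prop}\label{lower}
We have
\begin{align}
\Lambda(\Omega,\beta)&\ge\hat\beta\,\frac NR\qquad\text{if }\beta\ge0,
\label{lowpos}\\
\Lambda(B_R,\beta)&\ge\beta\,\frac NR\qquad\text{if }-1\le\beta<0.
\label{lowneg}
\end{align}
\end{prop}

\begin{proof}
Let $\beta\ge0$ and $0\le u\in BV(\Omega)$. Since $0\le\hat\beta\le1$, formulas
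\eqref{coarea} and \eqref{iso} give
\[
|Du|(\Omega)+\hat\beta\int_{\de\Omega}u
\ge\hat\beta\int_0^\infty P(\{u>t\})\,dt
\ge\hat\beta\,\frac NR\int_0^\infty|\{u>t\}|\,dt
=\hat\beta\,\frac NR\int_\Omega u.
\]

Let $-1\le\beta<0$ and $0\le u\in BV(B_R)$. The field $X=x/R$ equals $\nu$ on
$\de B_R$, has length at most $1$ in $B_R$, and has divergence $N/R$. So
\eqref{gg} gives $\int_{\de B_R}u\le|Du|(B_R)+\frac NR\int_{B_R}u$, whence
\[
|Du|(B_R)+\beta\int_{\de B_R}u
\ge(1+\beta)|Du|(B_R)+\beta\,\frac NR\int_{B_R}u
\ge\beta\,\frac NR\int_{B_R}u.\qedhere
\]
\end{proof}

The constant function now completes the proof of the main result.

\begin{theorem}\label{main}
Let $\Omega$ be a bounded Lipschitz open set and let $\beta\ge-1$. Then
$\Lambda(\Omega^\#,\beta)=\hat\beta N/R$, and
\begin{align}
\Lambda(\Omega^\#,\beta)&\le\Lambda(\Omega,\beta)\qquad\text{if }\beta\ge0,
\label{fk1}\\
\Lambda(\Omega^\#,\beta)&\ge\Lambda(\Omega,\beta)\qquad\text{if }-1\le\beta<0.
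\label{fk2}
\end{align}
\end{theorem}

\begin{proof}
Taking $u=1$ in \eqref{Lambda} we get
\begin{equation}\label{const}
\Lambda(\Omega,\beta)\le\hat\beta\,\frac{P(\Omega)}{|\Omega|}.
\end{equation}
On $B_R$ the right-hand side is $\hat\beta N/R$, so
$\Lambda(B_R,\beta)=\hat\beta N/R$ by Proposition \ref{lower}. Thus \eqref{fk1}
is \eqref{lowpos}. If $\beta<0$, then \eqref{const} and \eqref{iso} with
$E=\Omega$ give $\Lambda(\Omega,\beta)\le\beta N/R$, which is \eqref{fk2}.
\end{proof}

\begin{rem}
The classical isoperimetric inequality, which is also used in \cite{dnot}, is a
necessary ingredient: for any $\beta>0$ it follows back from \eqref{fk1} and
\eqref{const}.
\end{rem}

\begin{rem}[The equality cases]
For $\beta\ne0$, equality in \eqref{fk1} or \eqref{fk2} holds only if $\Omega$
is a ball. If $\beta<0$, this follows from the equality case of the
isoperimetric inequality, because \eqref{const} yields
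\[
\Lambda(\Omega^\#,\beta)-\Lambda(\Omega,\beta)
\ge|\beta|\,\frac{P(\Omega)-P(\Omega^\#)}{|\Omega|}.
\]
If $\beta>0$, let $E$ be a Cheeger set of $\Omega$, that is, a minimizer of
$P(E)/|E|$ among the subsets of $\Omega$ of positive measure. The proof of
\eqref{lowpos} shows that $\Lambda(\Omega,\beta)\ge\hat\beta P(E)/|E|$. Equality
in \eqref{fk1} thus forces equality in \eqref{iso}, so $E$ is a ball, up to a
null set, and $|E|=|\Omega|$.
\end{rem}

\section{Convergence as \texorpdfstring{$p\to1$}{p goes to 1}}\label{s_limit}

We close by recovering the convergence of the eigenvalues and the
$\Gamma$-convergence proved in \cite[Section 4]{dnot}. Both rest on the
substitution $u\mapsto|u|^{p-1}u$. It is familiar from Cheeger's inequality
(see \cite{kf}), and it appears in \cite{dnot} in the case $\beta<0$.

We set $J_p=+\infty$ on $BV(\Omega)\setminus W^{1,p}(\Omega)$. A sequence
converges weakly$^*$ in $BV(\Omega)$ if and only if it is bounded in
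$BV(\Omega)$ and converges in $L^1(\Omega)$. We also need two approximation
results. Every $u\in BV(\Omega)$ is the $L^1(\Omega)$-limit of
\begin{itemize}
\item[(a)] functions $\varphi_k\in C^\infty(\overline\Omega)$ such that
$\int_\Omega|\nabla\varphi_k|\to|Du|(\Omega)$ and $\varphi_k\to u$ in
$L^1(\de\Omega)$ \cite[Remark 3.22 and Theorem 3.88]{afp};
\item[(b)] functions $\varphi_k\in C_c^\infty(\Omega)$ such that
$\int_\Omega|\nabla\varphi_k|\to|Du|(\Omega)+\int_{\de\Omega}|u|$
\cite[Theorem 3.1]{ls}.
\end{itemize}

\begin{lemma}\label{two}
Let $\beta\in\R$.
\begin{itemize}
\item[i)] If $0\not\equiv u\in W^{1,p}(\Omega)$, then
$J(|u|^{p-1}u)\le J_p(u)+p-1$.
\item[ii)] If $0\not\equiv u\in BV(\Omega)$, there are
$u_p\in C^\infty(\overline\Omega)$ such that $u_p\to u$ weakly$^*$ in
$BV(\Omega)$ and $J_p(u_p)\to J(u)$ as $p\to1^+$.
\end{itemize}
\end{lemma}

\begin{proof}
i) The function $w=|u|^{p-1}u$ belongs to $W^{1,1}(\Omega)$, and $|w|=|u|^p$ in
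$\Omega$ and on $\de\Omega$. By Young's inequality,
\[
|\nabla w|=p|u|^{p-1}|\nabla u|\le|\nabla u|^p+(p-1)|u|^p.
\]
Integrate and use $\hat\beta\le\beta$.

ii) Take $\varphi_k$ from (a) if $\beta\le1$ and from (b) if $\beta>1$. In both
cases $J_1(\varphi_k)\to J(u)$, where $J_1$ is the quotient in \eqref{lambda}
with $p=1$. By dominated convergence we can choose $p_k$ strictly decreasing to
$1$ so that $|J_p(\varphi_k)-J_1(\varphi_k)|<1/k$ for $1<p\le p_k$. Put
$u_p=\varphi_k$ for $p_{k+1}<p\le p_k$.
\end{proof}

\begin{theorem}
For every bounded Lipschitz open set $\Omega$ and every $\beta\in\R$,
\[
\lim_{p\to1^+}\lambda(\Omega,p,\beta)=\Lambda(\Omega,\beta)\in[-\infty,+\infty).
\]
\end{theorem}

\begin{proof}
Part i) of Lemma \ref{two} gives
$\lambda(\Omega,p,\beta)\ge\Lambda(\Omega,\beta)-(p-1)$. Part ii) gives
$\limsup_{p\to1^+}\lambda(\Omega,p,\beta)\le J(u)$ for every $u\not\equiv0$.
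\end{proof}

\begin{theorem}
Let $\beta>-1$, and assume that $\de\Omega$ is $C^1$ if $\beta<0$. Then $J_p$
$\Gamma$-converges to $J$ on $BV(\Omega)\setminus\{0\}$, as $p\to1^+$, with
respect to weak$^*$ convergence.
\end{theorem}

\begin{proof}
The limsup inequality is part ii) of Lemma \ref{two}. For the liminf
inequality, let $p_n\to1^+$ and let $u_n\in W^{1,p_n}(\Omega)$ converge
weakly$^*$ to $u\not\equiv0$. By compact embedding, $u_n\to u$ in $L^q(\Omega)$
for $1<q<N/(N-1)$. Hence $w_n=|u_n|^{p_n-1}u_n\to u$ in $L^1(\Omega)$, by
dominated convergence along subsequences. In view of part i) of the lemma, it
is enough to show that
\[
\liminf_nF(w_n)\ge F(u),\qquad\text{where}\quad
F(v)=|Dv|(\Omega)+\hat\beta\int_{\de\Omega}|v|.
\]
If $\beta\ge0$, this is clear: extending $v$ by zero, we have
$F(v)=(1-\hat\beta)|Dv|(\Omega)+\hat\beta|Dv|(\R^N)$, and both terms are lower
semicontinuous in $L^1$.

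If $-1<\beta<0$, we follow Modica \cite[Proposition 1.2]{modica}. Fix
$\delta>0$. Extending the continuous field $\nu$ and mollifying, we find a
smooth field $X$ such that $|X|\le1$, $X\cdot\nu\ge|\beta|$ on $\de\Omega$, and
$X=0$ at distance greater than $\delta$ from $\de\Omega$. Formula \eqref{gg}
applied to $|w_n-u|$ gives
\[
|\beta|\int_{\de\Omega}|w_n-u|
\le\int_\Omega|X|\,d|Dw_n|+\int_\Omega|X|\,d|Du|+o(1),
\]
and so
\[
F(w_n)\ge\int_\Omega(1-|X|)\,d|Dw_n|-\int_\Omega|X|\,d|Du|
+\beta\int_{\de\Omega}|u|-o(1).
\]
The first integral is lower semicontinuous in $L^1$, since its weight is
continuous and nonnegative. Therefore
$\liminf_nF(w_n)\ge F(u)-2\int_\Omega|X|\,d|Du|$, and the last integral tends to
zero with $\delta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{afp} L. Ambrosio, N. Fusco, D. Pallara, \emph{Functions of Bounded
Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

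\bibitem{amr} F. Andreu, J. M. Maz\'on, J. D. Rossi, The best constant for the
Sobolev trace embedding from $W^{1,1}(\Omega)$ into $L^1(\de\Omega)$,
\emph{Nonlinear Anal.} 59 (2004), 1125--1145.

\bibitem{bdp} R. Barbato, F. Della Pietra, G. Piscitelli, On the first Robin
eigenvalue of the Finsler $p$-Laplace operator as $p\to1$, arXiv:2301.01546.

\bibitem{bareket} M. Bareket, On an isoperimetric inequality for the first
eigenvalue of a boundary value problem, \emph{SIAM J. Math. Anal.} 8 (1977),
280--287.

\bibitem{bossel} M.-H. Bossel, Membranes \'elastiquement li\'ees: extension du
th\'eor\`eme de Rayleigh--Faber--Krahn et de l'in\'egalit\'e de Cheeger,
\emph{C. R. Acad. Sci. Paris S\'er. I Math.} 302 (1986), 47--50.

\bibitem{buda} D. Bucur, D. Daners, An alternative approach to the Faber--Krahn
inequality for Robin problems, \emph{Calc. Var. Partial Differential Equations}
37 (2010), 75--86.

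\bibitem{daifu} Q. Dai, Y. Fu, Faber--Krahn inequality for Robin problems
involving $p$-Laplacian, \emph{Acta Math. Appl. Sin. Engl. Ser.} 27 (2011),
13--28.

\bibitem{daners} D. Daners, A Faber--Krahn inequality for Robin problems in any
space dimension, \emph{Math. Ann.} 335 (2006), 767--785.

\bibitem{dnot} F. Della Pietra, C. Nitsch, F. Oliva, C. Trombetti, On the
behavior of the first eigenvalue of the $p$-Laplacian with Robin boundary
conditions as $p$ goes to $1$, \emph{Adv. Calc. Var.},
doi:10.1515/acv-2021-0085. Numbering refers to arXiv:2110.15226.

\bibitem{eg} L. C. Evans, R. F. Gariepy, \emph{Measure Theory and Fine
Properties of Functions}, CRC Press, 1992.

\bibitem{fk} P. Freitas, D. Krej\v{c}i\v{r}\'ik, The first Robin eigenvalue with
negative boundary parameter, \emph{Adv. Math.} 280 (2015), 322--339.

\bibitem{gkp} N. Gavitone, D. Krej\v{c}i\v{r}\'ik, G. Paoli, A reverse
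Faber--Krahn inequality for the Robin Laplacian with negative boundary
parameter: small coupling in all dimensions, arXiv:2606.24341.

\bibitem{kf} B. Kawohl, V. Fridman, Isoperimetric estimates for the first
eigenvalue of the $p$-Laplace operator and the Cheeger constant,
\emph{Comment. Math. Univ. Carolin.} 44 (2003), 659--667.

\bibitem{kp} H. Kova\v{r}\'ik, K. Pankrashkin, On the $p$-Laplacian with Robin
boundary conditions and boundary trace theorems, \emph{Calc. Var. Partial
Differential Equations} 56 (2017), article 49.

\bibitem{ls} S. Littig, F. Schuricht, Convergence of the eigenvalues of the
$p$-Laplace operator as $p$ goes to $1$, \emph{Calc. Var. Partial Differential
Equations} 49 (2014), 707--727.

\bibitem{modica} L. Modica, Gradient theory of phase transitions with boundary
contact energy, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 4 (1987),
487--512.

\bibitem{motron} M. Motron, Around the best constants for the Sobolev trace map
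from $W^{1,1}(\Omega)$ into $L^1(\de\Omega)$, \emph{Asymptot. Anal.} 29 (2002),
69--90.

\bibitem{sabina} J. C. Sabina de Lis, Trace inequality for $BV(\Omega)$ in
smooth domains, arXiv:2411.17325.

\bibitem{zhao} L. Zhao, An isoperimetric inequality for the first Robin
eigenvalue with a negative boundary parameter, arXiv:2612.01460.

\end{thebibliography}
\end{document}
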